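\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}

\newcounter{dummy}
\newtheorem{thm}[dummy]{Theorem}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{lem}[dummy]{Lemma}
\newtheorem{cor}[dummy]{Corollary}
\newtheorem{qstn}[dummy]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[dummy]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Var}{\mathrm{Var}}
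\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Ht}{\widetilde{H}}

\begin{document}
\title[On the underlying varieties of absolutely simple groups]{On the underlying varieties of absolutely simple algebraic groups over a field of characteristic $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an absolutely simple algebraic group over a field $K$ of characteristic $0$ and let $H$ be an algebraic group over $K$ that is isomorphic to $G$ as a variety. We show that $G$ and $H$ are isomorphic as algebraic groups if $K$ is a number field or a local field. For arbitrary $K$, we show that $H$ is a strongly inner form of $G$. In particular, the variety $\SL_1(A)$ determines the central simple algebra $A$ up to isomorphism or anti-isomorphism. We also show that $G$ and $H$ are isomorphic, for arbitrary $K$, if $G$ is of type ${}^1A_n$, $A_{2m}$, $B_n$, $C_{2m+1}$, or $G_2$.
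\end{abstract}

\maketitle

Throughout, $K$ denotes a field of characteristic $0$. We call an algebraic group over $K$ \emph{absolutely simple} if it is connected and semisimple with connected Dynkin diagram; its center need not be trivial.

To what extent does the variety underlying an algebraic group determine the group? Dill proved in \cite{Dill} that two connected commutative algebraic groups over $K$ with isomorphic varieties are isomorphic. Popov proved in \cite{Popov} that a simple group is determined by its variety if $K$ is algebraically closed. His proof uses the topology of the complex points, which is the same for all $K$-forms of a given group, and so it leaves the arithmetic part of the question open. We settle this part over number fields and local fields.

\begin{thm}\label{thm:main}
Let $K$ be a number field or a local field of characteristic $0$. Let $G$ be an absolutely simple algebraic group over $K$ and let $H$ be any algebraic group over $K$. If $G$ and $H$ are isomorphic as varieties over $K$, then they are isomorphic as algebraic groups over $K$.
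\end{thm}

We will deduce this from a statement about arbitrary fields. Let $\Gt$ denote the simply connected cover of $G$. A \emph{strongly inner form} of $G$ is a twist of $G$ by a Galois cocycle with values in $\Gt$, acting by conjugation. For a prime $p$, a field is \emph{$p$-special} if the degree of each of its finite extensions is a power of $p$. For a reductive group $G$ and an extension $F$ of its ground field, $\rk_F G$ denotes the dimension of a maximal split torus of $G_F$.

\begin{thm}\label{thm:general}
Let $G$ be an absolutely simple algebraic group over a field $K$ of characteristic $0$ and let $H$ be an algebraic group over $K$ that is isomorphic to $G$ as a variety. Then $H$ is a strongly inner form of $G$. Moreover, $\rk_F G = \rk_F H$ for every prime $p$ and every $p$-special extension $F$ of $K$.
\end{thm}

For groups of type ${}^1A_n$, $A_{2m}$, $B_n$, $C_{2m+1}$, and $G_2$, we will go on to prove the conclusion of Theorem \ref{thm:main} over every field of characteristic $0$ (see Theorem \ref{thm:partialanswer} below). For the other types, we do not know whether it holds over every such field. The closest earlier result over non-closed fields that we know of is the theorem of Bachmann and Vishik in \cite{BV} that an affine quadric $\{q=1\}$ determines the quadratic form $q$. It covers the norm one groups of quaternion algebras.

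The proof of Theorem \ref{thm:general} has two main ingredients. The first is that the rank of a reductive group over a $p$-special field is the order of vanishing at $1$ of a polynomial which depends only on the class of the group in the Grothendieck ring of varieties (Theorem \ref{thm:rank}). Applied over the function fields of flag varieties, this recovers the Galois action on the Dynkin diagram and the subgroup of the Brauer group generated by the Tits algebras. In type $A$, ranks cannot distinguish two generators of this subgroup. The second ingredient does so (Theorem \ref{thm:typeA}): we apply the given isomorphism to a family of one-parameter subgroups, glue a vector bundle from the result, and show that a certain Euler characteristic is both equal to $\pm 1$ and divisible by the index of $A \otimes B$ or $A \otimes B^{\op}$, where $A$ and $B$ are the two algebras involved.

We fix some notation, referring to \cite{KMRT} for background. For a field $E$, let $\Gamma_E$ denote its absolute Galois group and $E_p$ the fixed field of a Sylow pro-$p$ subgroup of $\Gamma_E$. The field $E_p$ is $p$-special, and a class in $\Br(E)$ that vanishes over $E_p$ for all $p$ is zero. Let $G$ be absolutely simple over $K$. We write $\overline{G}$ for its adjoint group, $Z_G$ for the center of $\Gt$, $\mu_G \subset Z_G$ for the kernel of $\Gt \to G$, and $\Delta_G$ for the Dynkin diagram with its action of $\Gamma_K$. The fundamental weights $\omega_i$ are numbered as by Bourbaki. The character group $Z_G^*$ is the quotient of the weight lattice by the root lattice, and we use the same symbol for a weight and its class. Let $t_G \in H^2(K,Z_G)$ be the Tits class, which vanishes if $G$ is quasi-split. If $E$ is an extension of $K$ and $\chi \in Z_G^*$ is fixed by $\Gamma_E$, then $\chi$ maps $t_G$ to a class $t_G(\chi) \in \Br(E)$, the Tits algebra of $\chi$. These classes form a subgroup $\Br_G(E)$ of $\Br(E)$. We write $K(\chi)$ for the fixed field of the stabilizer of $\chi$ in $\Gamma_K$. The type of a parabolic subgroup is the set of vertices of $\Delta_G$ that do not belong to its Levi subgroups.

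The following proposition collects known results that we will use.

\begin{prop}\label{prop:summary}
Let $G$ be a connected reductive group over $K$, assumed to be absolutely simple in {\rm (1)--(3)}.
\begin{enumerate}
\item {\rm (\cite{Popov})} If $K$ is algebraically closed, then every algebraic group that is isomorphic to $G$ as a variety is isomorphic to $G$ as an algebraic group.
\item {\rm (\cite{MT})} Let $X$ be the variety of parabolic subgroups of $G$ of a $\Gamma_K$-stable type $\Theta$. The kernel of $\Br(K) \to \Br(K(X))$ consists of the classes $t_G(\omega)$, where $\omega$ runs through the $\Gamma_K$-invariant elements of $\sum_{i \in \Theta} \ZZ\omega_i$. In particular, these classes vanish if $X(K) \neq \emptyset$.
\item {\rm (Section 1 in \cite{Garibaldi}, in particular Proposition 7)} Let $\delta: H^1(K,\overline{G}) \to H^2(K,Z_G)$ be the coboundary map. The twist of $G$ by $\xi \in H^1(K,\overline{G})$ has Tits class $t_G + \delta(\xi)$. An element of $H^2(K,Z_G)$ is zero if its image in $\Br(K(\chi))$ is zero for every $\chi \in Z_G^*$.
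\item {\rm (Cartan decomposition; Theorem 1.3 and Section 4 in \cite{AHH})} Every element of $G(K((z)))$ can be written as $g_1\lambda(z)g_2$ with $g_1,g_2 \in G(K[[z]])$ and a cocharacter $\lambda: \mathbb{G}_{m} \to G$ defined over $K$.
\end{enumerate}
\end{prop}

We now come to the first ingredient. The polynomial that we use counts the Tate summands of a Chow motive modulo $p$. This count is the Tate trace of De Clercq and Qu\'eguiner-Mathieu \cite{DQ}, which is closely related to the functors constructed by Bachmann in \cite{Bachmann}. Brauer classes have been recovered from the classes of \emph{projective} homogeneous varieties in the Grothendieck ring by Koll\'ar \cite{Kollar} and Tabuada \cite{Tabuada}.

\begin{thm}\label{thm:rank}
Let $F$ be a $p$-special field of characteristic $0$ and let $G$ and $H$ be connected reductive groups over $F$ with the same class in $K_0(\Var_F)$. Then $\rk_F G = \rk_F H$.
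\end{thm}

\begin{proof}
For a connected smooth projective $F$-variety $X$, let $n_i(X)$ be the rank of the pairing
\[ \CH_i(X)/p \times \CH^i(X)/p \to \mathbb{F}_p \]
given by the degree of the intersection product. It is finite because cycles modulo numerical equivalence form a finitely generated group. Set $\nu(X) = \sum_i n_i(X)T^i \in \ZZ[T]$ and extend $\nu$ additively to disjoint unions.

The pairing is the composition of morphisms from the $i$-th Tate motive to the motive of $X$ and back, with coefficients in $\mathbb{F}_p$. So $\nu$ is additive in direct sums of motives and a Tate twist multiplies it by $T$. If $X'$ is the blow-up of $X$ along a smooth subvariety $Y$, with exceptional divisor $D$, then Manin's formulas for the motives of blow-ups and projective bundles \cite{Manin} give $\nu(X') - \nu(D) = \nu(X) - \nu(Y)$. By Theorem 3.1 in \cite{Bittner}, these relations present the group $K_0(\Var_F)$ on the classes of smooth projective varieties. Hence $\nu$ extends to a group homomorphism $\nu: K_0(\Var_F) \to \ZZ[T]$. Let $\LL$ be the class of the affine line. From $\nu(X \times \PP^1) = (1+T)\nu(X)$, we get $\nu(\LL x) = T\nu(x)$ for all $x$.

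If $X$ is smooth and projective with $X(F) \neq \emptyset$, then $n_0(X) \geq 1$ and so $\nu(X)$ has a positive value at $T=1$. On the other hand, we have $\nu(Y) = 0$ for every projective variety $Y$ with $Y(F) = \emptyset$. Indeed, by resolution of singularities and induction on the dimension, $[Y]$ is an integral combination of classes of smooth projective varieties that admit a morphism to $Y$. These have no rational points. As $F$ is $p$-special, all their closed points have degree divisible by $p$, and so all their pairings vanish.

Let $S$ be a maximal split torus of $G$, of dimension $s = \rk_F G$, and let $C$ be its centralizer. Let $P = C \ltimes U$ be a minimal parabolic subgroup and set $u = \dim U$ and $M = C/S$. The $P$-torsor $G \to G/P$ is trivial over the big cell, whose translates by the Zariski dense set $G(F)$ cover $G/P$. The $S$-torsor $C \to M$ is Zariski locally trivial by Hilbert's Theorem 90, and $U$ is an affine space. Therefore
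\[ [G] = \LL^u(\LL-1)^s\,[G/P \times M]. \]

Choose a smooth projective compactification $M^c$ of $M$. The reductive group $M$ has no non-trivial cocharacter over $F$, so $M(F((z))) = M(F[[z]])$ by Proposition \ref{prop:summary}(4). It follows that $M^c \setminus M$ has no rational point: by smoothness, such a point would be the center of an arc in $M^c(F[[z]])$ with generic point in $M$, and this arc would not lie in $M(F[[z]])$. Thus $\nu(G/P \times (M^c \setminus M)) = 0$, and we obtain
\[ \nu(G) = T^u(T-1)^s\,\nu(G/P \times M^c). \]
The variety $G/P \times M^c$ is smooth and projective and has a rational point, so the last factor does not vanish at $T = 1$. Hence $s$ is the order of vanishing of $\nu(G)$ at $T=1$. The same holds for $H$, and $\nu(G) = \nu(H)$.
\end{proof}

The second ingredient is the following theorem. The families of one-parameter subgroups in its proof are modeled on the generating varieties of Bott \cite{Bott}.

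\begin{thm}\label{thm:typeA}
Let $A$ and $B$ be central simple algebras of degree $n \geq 3$ over a field $K$ of characteristic $0$. If $\SL_1(A)$ and $\SL_1(B)$ are isomorphic as varieties, then $B \simeq A$ or $B \simeq A^{\op}$.
\end{thm}

\begin{proof}
Let $\phi: \SL_1(A) \to \SL_1(B)$ be an isomorphism of varieties. All the data are defined over a finitely generated subfield of $K$, so we can assume that $K \subset \CC$. We write $A_{\CC} = \End(V)$ and $B_{\CC} = \End(W)$ and choose bases of $V$ and $W$. Then $\phi$ gives a homeomorphism of $\SL_n(\CC)$ onto itself. We first study this homeomorphism.

Let $Y$ be a space with the homotopy type of a finite complex and let $u: \CC^{\times} \times Y \to \GL_n(\CC)$ be continuous. Gluing the trivial bundles over the two standard charts of $\PP^1(\CC)$ by means of $u$, we get a vector bundle $E_u$ on $\PP^1(\CC) \times Y$. We choose the direction of the gluing such that the function $z$ yields $\cO(1)$. If $h \in H^2(\PP^1(\CC),\QQ)$ is the class of a point, then
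\[ \ch(E_u) = n + h \times c(u), \qquad c(u) = \sum_{j \geq 0} c_{(j)}(u), \qquad c_{(j)}(u) \in H^{2j}(Y,\QQ). \]
The following facts from topological $K$-theory are standard (see \cite{Atiyah}). By Bott periodicity, $c(u)$ is the Chern character of an element of $K^0(Y)$. It is obtained from the Chern character of the tautological class in $K^{-1}(\GL_n(\CC))$ by pulling back along $u$ and integrating over the unit circle, and it is additive under pointwise multiplication of maps. If the trivial bundle on $Y$ is a direct sum of subbundles $N_k$ and $u(z,y)$ acts on $N_k$ by $z^{m_k}$, then $c(u) = \sum_k m_k \ch(N_k)$.

The ring $H^*(\SL_n(\CC),\ZZ)$ is an exterior algebra with one generator in each of the degrees $2j+1$ for $1 \leq j \leq n-1$. Modulo decomposable classes, $\phi^*$ multiplies the generator of degree $2j+1$ by a sign $\varepsilon_j$. Suppose that $u$ takes values in $\SL_n(\CC)$ and is constant on $\{1\} \times Y$. Then $u^*$ maps all classes of positive degree into $H^1(\CC^{\times},\QQ) \otimes H^*(Y,\QQ)$, so it kills the decomposable classes. Hence
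\begin{equation}\label{eq:signs}
c_{(j)}(\phi \circ u) = \varepsilon_j\, c_{(j)}(u) \qquad (1 \leq j \leq n-1),
\end{equation}
while $c_{(j)}(u)$ and $c_{(j)}(\phi \circ u)$ vanish for all other $j$.

Take $Y = \PP^{n-1}(\CC)$ with its tautological line bundle $N$ and set $x = c_1(N)$. Let $u(z,\ell)$ be the product of $\mathrm{diag}(z^{-1},1,\hdots,1)$ and the matrix that acts by $z$ on the line $\ell$ and trivially on its orthogonal complement. Then $c(u) = e^x-1$. The group $K^0(Y)$ is generated by the powers of $N$, so \eqref{eq:signs} shows that there are integers $a_k$, almost all zero, with
\[ \sum_{j=1}^{n-1} \varepsilon_j \frac{x^j}{j!} = \sum_{k \geq 0} a_k e^{kx} \quad \text{in } \QQ[x]/(x^n). \]
Thus $\varepsilon_j = \sum_k a_k k^j$ for $1 \leq j \leq n-1$. Since $k^{j+2} \equiv k^j \pmod 3$ for $j \geq 1$, we get $\varepsilon_{j+2} = \varepsilon_j$ whenever both are defined. So there are $\varepsilon,\eta \in \{\pm 1\}$ such that
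\begin{equation}\label{eq:pattern}
\varepsilon_j = \varepsilon\eta^j \qquad (1 \leq j \leq n-1).
\end{equation}

We now work over $K$. Let $X$ be the variety of pairs $I \subset J$ of right ideals of $A$ of reduced dimensions $1$ and $n-1$. Let $X'$ be the variety of pairs $(e,f)$ of orthogonal idempotents of $A$ of reduced rank $1$. The morphism $\pi: X' \to X$ that sends $(e,f)$ to $(eA,(1-f)A)$ is a composition of two torsors under vector bundles, as one sees by choosing first $e$ and then $f$. It is therefore a homotopy equivalence on complex points, and we use it to identify the cohomology rings of $X(\CC)$ and $X'(\CC)$. By Proposition 4.1 in Section 7 of \cite{Quillen}, it also induces an isomorphism on $K_0$ after taking the product with any smooth variety.

The variety $X_{\CC}$ parametrizes flags $V_1 \subset V_{n-1} \subset V$ with $\dim V_i = i$. It carries the line bundles $N_1 = V_1$ and $N_2 = V/V_{n-1}$, whose pull-backs to $X'_{\CC}$ are $eV$ and $fV$. Consider the $K$-morphism
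\[ u: \mathbb{G}_m \times X' \to \SL_1(A), \qquad u(z,e,f) = ze + z^{-1}f + (1-e-f). \]
We have $c(u) = \ch(N_1) - \ch(N_2)$, and so \eqref{eq:signs} and \eqref{eq:pattern} yield
\begin{equation}\label{eq:class}
c(\phi \circ u) = \varepsilon\left(\ch(N_1^{\eta}) - \ch(N_2^{\eta})\right).
\end{equation}

Let $S$ be the Severi--Brauer variety of left ideals of $B$ of reduced dimension $1$ and let $\mathcal{L} \subset B \otimes \cO_S$ be the tautological bundle. The algebra $B$ acts on $\mathcal{L}$ from the left and $\mathcal{L}_{\CC} = W \otimes \cO_S(-1)$. Using $\phi \circ u$ to glue the pull-backs of $\mathcal{L}$ over the two charts of $\PP^1$, we obtain a vector bundle on $\PP^1 \times X' \times S$ that is defined over $K$ and becomes $E_{\phi \circ u} \boxtimes \cO_S(-1)$ over $\CC$. Its class is the pull-back of some $y \in K_0(\PP^1 \times X \times S)$.

Let $\mathcal{I} \subset \mathcal{J} \subset A \otimes \cO_X$ be the tautological bundles of right ideals. We define a line bundle $M$ on $X_{\CC}$, a vector bundle $\mathcal{M}$ on $X$, and a central simple $K$-algebra $D$ by
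\[
(M,\mathcal{M},D) =
\begin{cases}
\left(N_2^{-1},\ ((A \otimes \cO_X)/\mathcal{J})^{\vee},\ A \otimes B^{\op}\right) & \text{if } \eta = 1,\\
\left(N_1,\ \mathcal{I},\ A^{\op} \otimes B^{\op}\right) & \text{if } \eta = -1.
\end{cases}
\]
In both cases $\mathcal{M}_{\CC} \simeq M^{\oplus n}$, and $D$ acts from the left on the bundle $\mathcal{N} = \cO_{\PP^1}(-1) \boxtimes \mathcal{M} \boxtimes \mathcal{L}^{\vee}$. Over $\CC$, this bundle is a sum of $n^2$ copies of $\cO_{\PP^1}(-1) \boxtimes M \boxtimes \cO_S(1)$. The Hirzebruch--Riemann--Roch theorem and \eqref{eq:class} give
\[ \chi(y \otimes \mathcal{N}) = n^2\int_{X(\CC)} c(\phi \circ u)\ch(M)\td(X) = n^2\varepsilon\eta\left(\chi(N_1 \otimes N_2^{-1}) - \chi(\cO_{X_{\CC}})\right). \]
The fibers of the projection $X_{\CC} \to \PP(V)$ are projective spaces of dimension $n-2 \geq 1$, on which $N_1 \otimes N_2^{-1}$ restricts to $\cO(-1)$. So $\chi(N_1 \otimes N_2^{-1}) = 0$ and $\chi(y \otimes \mathcal{N}) = \pm n^2$.

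For any vector bundle $\mathcal{V}$ on $\PP^1 \times X \times S$, the cohomology groups of $\mathcal{V} \otimes \mathcal{N}$ are $D$-modules, so their dimensions over $K$ are divisible by $\deg(D)\ind(D) = n^2\ind(D)$. Hence $n^2\ind(D)$ divides $\chi(y \otimes \mathcal{N})$, and $D$ is split. As $A$ and $B$ have the same degree, the theorem follows.
\end{proof}

We can now prove Theorem \ref{thm:general}. The passage from ranks to Tits algebras in Claim 2 below is a variant of an argument of De Clercq and Garibaldi for motivically equivalent groups in \cite{DG}.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\phi: G \to H$ be an isomorphism of varieties. We compose it with a translation to achieve $\phi(1) = 1$. By Proposition \ref{prop:summary}(1), $G$ and $H$ become isomorphic groups over an algebraic closure $\bar{K}$ of $K$. In particular, $H$ is absolutely simple of the same type as $G$ and $|\mu_G| = |\mu_H|$. Over $\bar{K}$, the groups $\Gt$ and $\Ht$ are the universal \'etale covers of $G$ and $H$, so $\phi$ lifts to a unique isomorphism of varieties $\tilde{\phi}: \Gt \to \Ht$ with $\tilde{\phi}(1) = 1$. By uniqueness, $\tilde{\phi}$ is defined over $K$. Theorem \ref{thm:rank} gives
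\begin{equation}\label{eq:rank}
\rk_F G = \rk_F H \quad \text{for every prime $p$ and every $p$-special extension $F$ of $K$.}
\end{equation}
It remains to show that $H$ is a strongly inner form of $G$. We first prove four claims, each of which is symmetric in $G$ and $H$. Let $X_G$ denote the variety of Borel subgroups of $G$.

\smallskip
\emph{Claim 1: There is a $\Gamma_K$-equivariant isomorphism $\Delta_G \to \Delta_H$.}

Let $E$ be a finite extension of $K$ such that $\Gamma_E$ acts trivially on $\Delta_G$. Then $G$ splits over $E' = E(X_G)$. By \eqref{eq:rank}, $H$ splits over $E'_p$ for every $p$. So the image of $\Gamma_{E'}$ in $\Aut(\Delta_H)$ has trivial Sylow subgroups and is trivial. Since $E$ is algebraically closed in $E'$, also $\Gamma_E$ acts trivially on $\Delta_H$. By symmetry, the actions of $\Gamma_K$ on $\Delta_G$ and $\Delta_H$ have the same kernel. The automorphism group of the diagram is trivial, $\ZZ/2\ZZ$, or $S_3$, and two homomorphisms to one of these groups with the same kernel are conjugate. This proves the claim. We denote the fixed field of the common kernel by $L$.

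\smallskip
\emph{Claim 2: We have $\Br_G(E) = \Br_H(E)$ for every extension $E$ of $K$.}

Set $E' = E(X_G)$ and $F = E'_p$ for some prime $p$. The group $G_F$ is quasi-split, which means that $\rk_F G$ is the number of $\Gamma_F$-orbits in $\Delta_G$. By \eqref{eq:rank} and Claim 1, $H_F$ is quasi-split as well. So the elements of $\Br_H(E)$ vanish over $E'_p$ for all $p$, and hence over $E'$. By Proposition \ref{prop:summary}(2), they lie in $\Br_G(E)$. The other inclusion follows by symmetry.

\smallskip
In the next two claims, we compare Brauer classes that are killed by $2$. By Amitsur's theorem, two such classes are equal if they are split by the same extensions of $K$.

\smallskip
\emph{Claim 3: If $G$ is of type $D_n$ with $n \geq 6$, then $t_G(\omega_1) = t_H(\omega_1)$ in $\Br(K)$.}

We have $\Gt = \Spin(A,\sigma)$ and $\Ht = \Spin(A',\sigma')$ for algebras $A$ and $A'$ of degree $2n$ with orthogonal involutions, and the classes in question are those of $A$ and $A'$. Let $E$ be an extension of $K$ that splits $A$, so that $\Gt_E = \Spin(q)$ for a quadratic form $q$ of dimension $2n$. Let $E'$ be the first field in the generic splitting tower of $q$ over which the anisotropic part of $q$ has dimension at most $4$. It is reached from $E$ by successively passing to function fields of quadratic forms of dimension at least $6$, so $\Br(E) \to \Br(E')$ is injective. For $F = E'_2$, we have $\rk_F H = \rk_F G \geq n-2 > n/2$. If $A'_F$ were not split, then $\sigma'_F$ would be adjoint to a form of rank at most $n$ over a division algebra, and we would have $\rk_F H \leq n/2$. So $A'$ splits over $F$. Since its class is killed by $2$, it splits over $E'$ and hence over $E$. The claim follows by symmetry.

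\smallskip
Suppose that $G$ is of type $D_n$ with $n$ even and that $|\mu_G| = 2$. We identify coweights with weights via $\omega_i^{\vee} \mapsto \omega_i$. The cocharacter lattice of $G$ modulo the coroot lattice then becomes a subgroup of order $2$ of $Z_G^* \simeq (\ZZ/2\ZZ)^2$. Let $\psi_G$ be its generator, which is fixed by $\Gamma_K$. An isomorphism of diagrams carries $\mu_G$ to $\mu_H$ if and only if it carries $\psi_G$ to $\psi_H$.

\smallskip
\emph{Claim 4: If $G$ is of inner type $D_n$ with $n$ even and $|\mu_G| = 2$, then $t_G(\psi_G) = t_H(\psi_H)$ in $\Br(K)$.}

Let $E$ be an extension of $K$ that splits $t_G(\psi_G)$. Choose $i \in \{1,n-1,n\}$ such that $\omega_i$ represents $\psi_G$ and let $E'$ be the function field over $E$ of the variety of parabolic subgroups of $G$ of type $\{i\}$. By Proposition \ref{prop:summary}(2), $\Br(E) \to \Br(E')$ is injective. Over $E'$, the group $G$ has a parabolic subgroup of type $\{i\}$, and the center of a Levi subgroup provides a cocharacter $\lambda$ of $G_{E'}$ in the conjugacy class of $\omega_i^{\vee}$. This cocharacter does not lift to $\Gt$. So the point $\lambda(z) \in G(E'((z)))$ does not lift to $\Gt(\Omega((z)))$, where $\Omega$ is an algebraic closure of $E'$. Because of $\tilde{\phi}$, the point $\phi(\lambda(z))$ does not lift to $\Ht(\Omega((z)))$.

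Write $\phi(\lambda(z)) = h_1\lambda'(z)h_2$ as in Proposition \ref{prop:summary}(4), applied to $H_{E'}$. The points $h_1$ and $h_2$ lift to $\Ht(\Omega[[z]])$ by Hensel's lemma, so the cocharacter $\lambda'$ does not lift to $\Ht$. Its dominant conjugate $\sum_j m_j\omega_j^{\vee}$ therefore represents $\psi_H$. The parabolic subgroup attached to $\lambda'$ is defined over $E'$ and has type $\{j \mid m_j \neq 0\}$. By Proposition \ref{prop:summary}(2), the class $t_H(\psi_H) = t_H(\sum_j m_j\omega_j)$ vanishes over $E'$, and hence over $E$. The claim follows by symmetry.

\smallskip
We call a $\Gamma_K$-equivariant isomorphism $\theta: \Delta_G \to \Delta_H$ \emph{admissible} if it carries $\mu_G$ to $\mu_H$ and if
\begin{equation}\label{eq:admissible}
t_H(\theta\chi) = t_G(\chi) \quad \text{in } \Br(K(\chi)) \text{ for all } \chi \in Z_G^*.
\end{equation}
We now show that an admissible $\theta$ exists. There are three cases.

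Suppose first that $Z_G^*$ is cyclic, i.e., that $G$ is not of type $D_n$ with $n$ even. Take any $\theta$ as in Claim 1. It carries $\mu_G$ to $\mu_H$ since these groups have the same order. The homomorphisms $t_G$ and $t_H \circ \theta$ from $Z_G^*$ to $\Br(L)$ agree up to sign. In type $A_n$ with $n \geq 2$, this is Theorem \ref{thm:typeA}, applied to $\tilde{\phi}$ over $L$. In the other types, $Z_G^*$ has order at most $4$, and it holds because the two homomorphisms have the same image by Claim 2. The opposition involution of $\Delta_G$ commutes with $\Gamma_K$ and acts as $-1$ on $Z_G^*$, so we can assume that the sign is $+$. Then \eqref{eq:admissible} holds whenever $K(\chi) = L$. If $L \neq K$, then $[L:K] = 2$ and $\Gamma_K$ acts on $Z_G^*$ through $-1$. So $\Gamma_K$ fixes at most one non-zero $\chi$, and for this $\chi$, \eqref{eq:admissible} is Claim 2 with $E = K$.

Suppose next that $G$ is of type $D_n$ with $n$ even and that $[L:K] \leq 2$. If $n \geq 6$ and $G$ is a half-spin group, then so is $H$, and $L = K$. We take the $\theta$ with $\theta\psi_G = \psi_H$. It is admissible by Claims 3 and 4, since $\omega_1$ and $\psi_G$ generate $Z_G^*$. If $n = 4$, $L = K$, and $|\mu_G| \neq 2$, then $t_G$ and $t_H$ have the same image in $\Br(K)$ by Claim 2, so they differ by an isomorphism $Z_G^* \to Z_H^*$. Every such isomorphism comes from an isomorphism of diagrams, which is then admissible. In the remaining situations, we define a non-zero $\Gamma_K$-invariant element $\chi_G \in Z_G^*$, and likewise $\chi_H$, as follows:
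\begin{itemize}
\item if $n \geq 6$, then $\chi_G = \omega_1$;
\item if $n = 4$ and $L \neq K$, then $\chi_G$ is the only such element;
\item if $n = 4$, $L = K$, and $|\mu_G| = 2$, then $\chi_G = \psi_G$.
\end{itemize}
We have $t_G(\chi_G) = t_H(\chi_H)$ in $\Br(K)$ by Claims 3, 2, and 4 respectively. Whenever $|\mu_G| = 2$, we have $\chi_G = \psi_G$ and $\chi_H = \psi_H$. So the two isomorphisms of diagrams that carry $\chi_G$ to $\chi_H$ both carry $\mu_G$ to $\mu_H$, and both are $\Gamma_K$-equivariant. Let $a$ be the image of $t_G(\chi_G)$ in $\Br(L)$. The two elements $\chi \notin \{0,\chi_G\}$ satisfy $K(\chi) = L$, and their images under $t_G$ make up the coset of $\langle a \rangle$ that generates the group $\Br_G(L)/\langle a \rangle$ of order at most $2$. By Claim 2, we get the same coset for $H$. Hence one of the two isomorphisms is admissible.

Suppose finally that $G$ is of type $D_4$ and that $[L:K] \in \{3,6\}$. Then $Z_G^*$ is a simple $\Gamma_K$-module and $\mu_G$ is trivial or equal to $Z_G$. The map $t_G: Z_G^* \to \Br(L)$ is $\Gamma_K$-equivariant, so it is zero or injective. The same is true of $t_H$, which has the same image by Claim 2. If the maps are zero, we take any $\theta$ as in Claim 1. Otherwise, we take the $\theta$ that induces the equivariant isomorphism $t_H^{-1} \circ t_G$. Then \eqref{eq:admissible} holds whenever $K(\chi) = L$. If $\chi \neq 0$ and $K(\chi) \neq L$, then $\chi$ is the only non-zero element fixed by $\Gamma_{K(\chi)}$, and \eqref{eq:admissible} is Claim 2 with $E = K(\chi)$.

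Let now $\theta$ be admissible. As it carries $\mu_G$ to $\mu_H$, it is induced by an isomorphism of algebraic groups $G_{\bar{K}} \to H_{\bar{K}}$. As it is $\Gamma_K$-equivariant, this isomorphism exhibits $H$ as the twist of $G$ by a class $\xi \in H^1(K,\overline{G})$. By \eqref{eq:admissible} and Proposition \ref{prop:summary}(3), we have $\delta(\xi) = 0$. So $\xi$ comes from $H^1(K,\Gt)$, which completes the proof.
\end{proof}

Theorem \ref{thm:general} has the following immediate consequence.

\begin{cor}\label{cor:trivial}
In the situation of Theorem \ref{thm:general}, suppose that $H^1(K,\Gt)$ is trivial. Then $G$ and $H$ are isomorphic as algebraic groups.
\end{cor}

The corollary applies whenever Serre's Conjecture II is known for $\Gt$. For example, it applies to all $G$ over function fields of complex surfaces (see \cite{dJHS}) and to the non-trialitarian classical groups over fields of cohomological dimension at most $2$ (see \cite{BP}).

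\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general}, $H$ is the twist of $G$ by a class $\xi \in H^1(K,\overline{G})$ that comes from $H^1(K,\Gt)$. We show that $\xi$ is trivial. If $K = \CC$, there is nothing to prove. If $K$ is a non-archimedean local field, then $H^1(K,\Gt)$ is trivial by Kneser's theorem (Theorem 6.4 in \cite{PR}).

Let $K = \mathbb{R}$. This field is $2$-special, so $G$ and $H$ have the same real rank. They also have the same Galois action on the Dynkin diagram and the same Tits algebras. By Cartan's classification, a real form of a simple complex Lie algebra is determined by the Galois action on the diagram and the real rank, except that $\mathfrak{so}^*(2n)$ for $n \geq 5$ may share these data with some $\mathfrak{so}(a,2n-a)$. The Tits algebra of $\omega_1$ is non-trivial for the former and trivial for the latter. So $G$ and $H$ have isomorphic adjoint groups, i.e., $\xi$ has trivial image in $H^1(\mathbb{R},\Aut(\overline{G}))$. For an absolutely simple real group, a class in $H^1(\mathbb{R},\overline{G})$ with this property that lies in the kernel of $\delta$ is trivial, by Theorem 9(c) and Example 15(iii) in \cite{Garibaldi}. Hence $\xi$ is trivial.

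If $K$ is a number field, the above shows that $\xi$ becomes trivial over every completion of $K$. By the Hasse principle for adjoint groups (Theorem 6.22 in \cite{PR}), $\xi$ is trivial.
\end{proof}

\begin{rmk}
The hypothesis that $G$ is absolutely simple cannot be weakened to semisimplicity, as is known from \cite{Popov}. For instance, the automorphism $(g,h) \mapsto (g,gh)$ of the variety $\SL_2 \times \SL_2$ descends to an isomorphism of varieties between $\mathrm{PGL}_2 \times \SL_2$ and $\mathrm{SO}_4$.

Theorem \ref{thm:main} separates groups that cannot be separated by their ranks or by their completions. Let $A$ and $B$ be the division algebras of degree $3$ over $\QQ$ that are ramified exactly at four given primes, with local invariants $(\frac13,\frac13,-\frac13,-\frac13)$ and $(\frac13,-\frac13,\frac13,-\frac13)$. Then $\SL_1(A)$ and $\SL_1(B)$ are isomorphic over every completion of $\QQ$, but their varieties are not isomorphic over $\QQ$. Similarly, let $A$ and $B$ be division algebras of degree $5$ with $[B] = 2[A]$ in the Brauer group. Then $\SL_1(A)$ and $\SL_1(B)$ have the same Tits index over every extension of the ground field, but again their varieties are not isomorphic.
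\end{rmk}

We are left with the following question:

\begin{qstn}\label{qstn}
Does the conclusion of Theorem \ref{thm:main} hold over every field $K$ of characteristic $0$?
\end{qstn}

\begin{thm}\label{thm:partialanswer}
Question \ref{qstn} has a positive answer if $G$ is
\begin{enumerate}
\item of inner type $A_n$,
\item of type $A_n$ with $n$ even,
\item of type $B_n$,
\item of type $C_n$ with $n$ odd, or
\item of type $G_2$.
\end{enumerate}
\end{thm}

The proof uses a lemma on quadratic forms. For $k = 0$, it is a theorem of Izhboldin \cite{Izhboldin}, and we adapt his argument. All the facts about quadratic forms that we need can be found in \cite{EKM}.

\begin{lem}\label{lem:odd}
Let $\pi$ be a $k$-fold Pfister form over $K$ with $k \geq 0$ and let $b$ and $b'$ be non-degenerate quadratic forms over $K$ of the same odd dimension. If $\pi \otimes b$ and $\pi \otimes b'$ have the same Witt index over every extension of $K$, then they are similar.
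\end{lem}

\begin{proof}
We scale $b$ and $b'$ such that both have discriminant $1$. Then $\tau = \pi \otimes (b \perp -b')$ lies in the $(k+2)$-th power of the fundamental ideal of the Witt ring. It suffices to show that $\tau$ is hyperbolic.

Suppose that it is not. By Knebusch's theory of generic splitting, there is an extension $E$ of $K$ over which the anisotropic part $\rho$ of $\tau$ is non-zero and similar to a Pfister form. We have $\dim \rho = 2^m$ with $m \geq k+2$ by the Arason--Pfister Hauptsatz. Let $q$ and $q'$ be the anisotropic parts of $(\pi \otimes b)_E$ and $(\pi \otimes b')_E$. They have the same dimension $d$, and we choose $E$ such that $d$ is minimal. Since $\rho \neq 0$, the form $\pi_E$ is anisotropic. So the Witt index of $(\pi \otimes b)_E$ is divisible by $2^k$ (Corollary 6.23 in \cite{EKM}), and
\begin{equation}\label{eq:parity}
d \equiv 2^k \pmod{2^{k+1}}.
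\end{equation}

In the Witt ring of $E$, we have $\rho = q - q'$, so $2d \geq 2^m \geq 4$. The form $q$ becomes isotropic over its function field $E(q)$. By the minimality of $d$, so does $\rho$, which therefore becomes hyperbolic. The form $q \perp -\rho$ is Witt equivalent to the form $q'$ of smaller dimension, so $q$ and $\rho$ represent a common non-zero value. The subform theorem (Theorem 22.5 in \cite{EKM}) now yields $\rho \simeq q \perp r$ for some form $r$. This form is anisotropic and Witt equivalent to $-q'$, so it has dimension $d$. Hence $d = 2^{m-1}$ is divisible by $2^{k+1}$, which contradicts \eqref{eq:parity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partialanswer}]
Let $H$ be an algebraic group that is isomorphic to $G$ as a variety. By Theorem \ref{thm:general}, $H$ is a strongly inner form of $G$ and \eqref{eq:rank} holds. In all the listed types, $Z_G^*$ is cyclic. Since $|\mu_G| = |\mu_H|$, it is enough to show that $\Gt \simeq \Ht$.

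In case (1), we have $\Gt = \SL_1(A)$ for a central simple algebra $A$. A strongly inner twist changes neither the degree nor the Brauer class of $A$, so $\Ht \simeq \Gt$.

In case (5), $G$ and $H$ are the automorphism groups of two octonion algebras. Such a group has rank $2$ or $0$ according to whether the norm form of the algebra is hyperbolic or anisotropic. By \eqref{eq:rank} and Springer's theorem on extensions of odd degree, the two norm forms become hyperbolic over the same extensions of $K$. Being $3$-fold Pfister forms, they are then isometric, and so the two algebras are isomorphic.

We next treat together case (3), case (4), and the groups of outer type in case (2) whose Tits algebra $t_G(\omega_1)$ is trivial. In case (4), the algebra underlying $\Gt$ has degree $2n$ and exponent at most $2$, so it is $\mathrm{M}_n(Q)$ for a quaternion algebra $Q$. If $Q$ is split, then $G$ and $H$ are split, so we assume that it is not. Let $D$ be $K$, $Q$, or the quadratic extension $L$ of $K$ over which $G$ becomes inner, respectively, with its standard involution. Then $\Gt$ is the spin group, the unitary group, or the special unitary group of a hermitian form $h$ of odd rank over $D$. The same is true of $\Ht$, with the same $D$ and a form $h'$ of the same rank.

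We diagonalize $h$ and $h'$ and let $b$ and $b'$ be the quadratic forms over $K$ with the same diagonal entries. The norm form $\pi$ of $D$ is a $k$-fold Pfister form with $2^k = \dim_K D$, and the trace forms of $h$ and $h'$ are $\pi \otimes b$ and $\pi \otimes b'$. Let $F$ be a $2$-special extension of $K$. If $\pi_F$ is isotropic, then both trace forms are hyperbolic over $F$. Otherwise, their Witt indices over $F$ are $2^k\rk_F G$ and $2^k\rk_F H$. By \eqref{eq:rank} and Springer's theorem, the trace forms therefore have the same Witt index over every extension of $K$. By Lemma \ref{lem:odd}, they are similar. Jacobson's theorem that $h$ is determined by its trace form (Section 1 of Chapter 10 in \cite{Scharlau}) then shows that $h' \simeq ch$ for some $c \in K^{\times}$. Hence $\Gt \simeq \Ht$.

It remains to treat an arbitrary group of outer type in case (2). Here $\Gt = \SU(B,\sigma)$ for a central simple $L$-algebra $B$ of odd degree $r = n+1$ with a unitary involution $\sigma$. Since $H$ is a strongly inner form of $G$, we have $\Ht = \SU(B,\sigma')$ with the same $B$, where $\sigma'$ is adjoint to a hermitian form $\langle \beta \rangle$ of rank $1$ over $(B,\sigma)$. The reduced norm of $\beta$ lies in $K^{\times}$. After replacing $\beta$ by $\Nrd(\beta)\beta$, we can assume that it is a square.

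Let $F = K_2$. Then $LF$ is a $2$-special field, quadratic over $F$, and it splits $B$. By Morita theory and the case just treated, applied over $F$, the forms $\langle 1 \rangle$ and $\langle \beta \rangle$ are similar over $F$. So $\beta = c\,\sigma(g)g$ with $c \in F^{\times}$ and $g \in (B \otimes_K F)^{\times}$. Taking reduced norms, we find that $c^r$ is a norm from $LF$. As $r$ is odd, so is $c$, and we can take $c = 1$. Thus $\langle 1 \rangle$ and $\langle \beta \rangle$ become isometric over an extension of $K$ of odd degree. By the theorem of Bayer-Fluckiger and Lenstra in \cite{BL}, they are then isometric over $K$. So $(B,\sigma) \simeq (B,\sigma')$ and $\Gt \simeq \Ht$.
\end{proof}

Lemma \ref{lem:odd} is false for forms of even dimension, already for $k = 0$ and in dimension $8$ (see \cite{Izhboldin}). The spin groups of the pairs of forms constructed there are natural test cases for Question \ref{qstn}.

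\end{document}
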